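\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Def}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Leb}{\mathcal L}
\newcommand{\F}{\mathcal F}
\newcommand{\intd}{\,\mathrm{d}}
\newcommand{\warr}{\rightharpoonup}
\newcommand{\eps}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}

\title{A short proof of the Besov regularity of twins in shape memory alloys via Riesz transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Simon's $B^{2/3}_{1,\infty}$-estimate for the characteristic functions of twins in the geometrically linear theory of cubic-to-tetragonal transformations.
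It needs neither the rigidity theorem of Capella and Otto nor the transport property of H-measures.
Six explicit Riesz transforms split the oscillations of the strain into almost one-dimensional waves, and an additive property of the set $\{-2,0,1\}$ prevents these waves from overlapping.
The estimate then follows from the triangle inequality.
As in the original result, it involves only the Lebesgue densities of the limiting energies.
\end{abstract}

\section{Introduction}
\subsection{Literature}
In the geometrically linear theory of cubic-to-tetragonal transformations, a stress-free mixture of martensites is locally a laminate by a theorem of Dolzmann and M\"uller \cite{DM95}.
Capella and Otto \cite{CO09,CO12} showed that this remains approximately true at energies well below that of the branched patterns of Kohn and M\"uller \cite{KM92,KM94}.
At the energy of branching, different twins can coexist.
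Simon classified the resulting volume fractions in \cite{S1}.
In \cite{S2}, Simon used the H-measures of Tartar \cite{T90} and G\'erard \cite{G91} to define the region occupied by each twin, and proved that its characteristic function lies in $B^{2/3}_{1,\infty}$.

The proof in \cite{S2}, the only one known to us, has three parts.
First, a blow-up and the rigidity theorem of \cite{CO12} show that at most one direction of oscillation occurs at almost every point.
Second, a transport inequality for a family of regularized H-measures is integrated to give regularity along the layers of a twin.
Third, an argument with second differences gives regularity across the layers.
We replace the first part, including the rigidity theorem, by the direct proof of Proposition \ref{prop:products}.
The second part becomes a triangle inequality on small balls, and the third the remark that two distinct planes span $\R^3$.

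Several ingredients come from earlier work.
The wave equations and the decomposition into six one-dimensional functions go back to \cite{DM95,CO09,CO12}.
An approximate decomposition by Fourier multipliers appears in the work of Kn\"upfer, Kohn and Otto \cite{KKO13}.
Combining mixed finite differences with the discreteness of the wells is an idea of Capella and Otto \cite{CO12}, see also R\"uland \cite{R16}.
Mollifying at scale $\delta\eta^{1/3}$ and optimizing in $\delta$ is taken from \cite{S2}.
The last step in the proof of Proposition \ref{prop:products} is a simple instance of compensated compactness \cite{T79}.

\subsubsection*{Outline}
Subsection \ref{subsec:energy} fixes the setting, and Subsection \ref{subsec:main} states the theorem.
Section \ref{sec:statements} breaks the argument into intermediate statements, and Section \ref{sec:proofs} contains all proofs.

\subsection{Definition of the energy}\label{subsec:energy}
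We keep the notation of \cite{S2}.
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain.
A configuration consists of a displacement $u\in W^{1,2}(\Omega;\R^3)$, with strain $e(u)=\frac12(Du+Du^T)$, and of functions $\chi_0,\dots,\chi_3\in BV(\Omega;\{0,1\})$ with sum $1$.
The austenite and the three martensite variants have the strains
\[
e_0=0,\quad e_1=\diag(-2,1,1),\quad e_2=\diag(1,-2,1),\quad e_3=\diag(1,1,-2).
\]
The indices $1,2,3$ are understood cyclically.
We call $(u_\eta,\chi_\eta)$, $\eta\to0$, a \emph{finite energy sequence} if the measures
\[
E_{elast,\eta}:=\eta^{-\frac23}\Big|e(u_\eta)-\sum_{i=1}^3\chi_{i,\eta}e_i\Big|^2\Leb^3,
\qquad
E_{inter,\eta}:=\eta^{\frac13}\sum_{i=1}^3|D\chi_{i,\eta}|
\]
have bounded mass on $\Omega$.
By Korn's inequality, we may subtract infinitesimal rigid motions and pass to a subsequence such that $u_\eta\warr u$ in $W^{1,2}$, $\chi_\eta\overset{*}{\warr}\theta$ in $L^\infty$, and the two measures have weak$^*$ limits $E_{elast}$ and $E_{inter}$.
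We denote the densities of their absolutely continuous parts by $E^\Leb_{elast}$ and $E^\Leb_{inter}$, and the integrals of these densities over $U$ by $E^\Leb_{elast}(U)$ and $E^\Leb_{inter}(U)$.
We set $U_h:=U+B_h(0)$ and write $\lesssim$ for inequality up to a universal constant.

The twinning normals are the edge directions of the regular tetrahedron with vertices
\[
d_0=(1,1,1),\quad d_1=(1,-1,-1),\quad d_2=(-1,1,-1),\quad d_3=(-1,-1,1).
\]
Namely, for $i=1,2,3$ let
\[
\nu_i^+:=\frac{d_0-d_i}{\sqrt8},\qquad \nu_i^-:=\frac{d_{i+1}-d_{i-1}}{\sqrt8},\qquad N_i:=\{\nu_i^+,\nu_i^-\},
\]
and let $N:=N_1\cup N_2\cup N_3$.
We identify each normal with its edge, so that the $N_i$ are the pairs of opposite edges.
We will use the following facts.
\begin{enumerate}
\item[(T1)] The plane $\nu^\perp$ is spanned by the two vertices which are not endpoints of $\nu$.
\item[(T2)] Every face has one edge in each $N_i$.
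\item[(T3)] Any three elements of $N\setminus N_i$ are linearly independent, since they form a path through all four vertices.
\end{enumerate}

\subsection{Main results}\label{subsec:main}
Let $w:=u_\eta-u$.
Along a further subsequence, the gradients $\nabla w_i$ generate H-measures, see \cite[Theorem 1.1 and Lemma 3.10]{T90}.
That is, there are non-negative measures $\sigma_i$ on $\Omega\times\Sph^2$ with
\begin{equation}\label{H-measure}
\lim_{\eta\to0}\int_{\R^3}\F(\psi\partial_jw_i)\overline{\F(\psi\partial_kw_i)}\,m\Big(\frac{\xi}{|\xi|}\Big)\intd\xi=\int\psi^2(x)\,m(\xi)\,\xi_j\xi_k\intd\sigma_i
\end{equation}
for all real $\psi\in C_c(\Omega)$ and $m\in C(\Sph^2)$, where $\F$ is the Fourier transform.
We will see in Lemma \ref{lem:H} that
\begin{equation}\label{sigma}
\sigma_i=\sum_{\nu\in N\setminus N_i}A_{[\nu]}\,\Leb^3\otimes\tfrac12(\delta_\nu+\delta_{-\nu})
\end{equation}
with functions $A_{[\nu]}\geq0$ that do not depend on $i$.
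As in \cite[Lemma 7 and Corollary 9]{S2}, the \emph{characteristic function of the twin with normal $\nu$} is
\[
\chi_{[\nu]}:=\chi_{\{A_{[\nu]}>0\}}.
\]
Let $\partial_d^hf(x):=f(x+hd)-f(x)$.
A function $f\in L^1(\Omega)$ belongs to $B^{2/3}_{1,\infty}(\Omega)$ if $h^{-2/3}\|\partial_d^hf\|_{L^1(\Omega\cap(\Omega-hd))}$ is bounded for $0<h\leq1$ and $d\in\Sph^2$.

The following is \cite[Theorem 1]{S2}, with the value $c=3$ for one of its constants.

\begin{thm}\label{thm:main}
Let $(u,\theta)$ be the limit of a finite energy sequence and let $\eps>0$.
Suppose that, almost everywhere, $\theta_i<1$ for $i=0,\dots,3$, and $18\,\theta_i(1-\theta_i)\geq\eps$ on $\{0<\theta_i<1\}$ for $i=1,2,3$.

Then $\chi_{[\nu]}\in B^{2/3}_{1,\infty}(\Omega)$ for every $\nu\in N$, and
\begin{equation}\label{main}
\int_U|\partial_d^h\chi_{[\nu]}|\intd x\leq C\eps^{-1}\big(E^\Leb_{inter}(U_{3h})\big)^{\frac23}\big(E^\Leb_{elast}(U_{3h})\big)^{\frac13}h^{\frac23}
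\end{equation}
whenever $U\subset\subset\Omega$ is open, $d\in\Sph^2$ and $0<h<\frac13\dist(U,\partial\Omega)$.
The constant $C$ is universal.
\end{thm}

The proof also applies to planar checkerboards, which contain a pure phase.
For these, \cite[Theorem 2]{S2} asserts the estimate for all six normals, with $\min(a,b)$ in place of $\eps$.
As stated in the preprint, this needs a correction for two of the normals.

\begin{prop}\label{prop:checkerboard}
Let $\nu_2\in N_2$ and $\nu_3\in N_3$, and let $a,b>0$ with $a+b=1$.
Suppose that the limit of a finite energy sequence is
\[
\theta_0=0,\qquad\theta_1=1-a\alpha-b\beta,\qquad\theta_2=b\beta,\qquad\theta_3=a\alpha,
\]
where $\alpha$ and $\beta$ are characteristic functions depending only on $x\cdot\nu_2$ and $x\cdot\nu_3$, respectively.
\begin{enumerate}[(i)]
\item The conclusion of Theorem \ref{thm:main} holds with $\eps=\min(a,b)$ for $\alpha\beta$ and for all $\chi_{[\nu]}$ with $\nu\notin\{\nu_2,\nu_3\}$.
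\item Let $U\subset\subset\Omega$ be a parallelepiped with faces normal to $\nu_2$, $\nu_3$ and $\nu_2\times\nu_3$, on which $\alpha$ and $\beta$ have averages at least $\lambda>0$.
Then, for $0<h<\frac16\dist(U,\partial\Omega)$, estimate \eqref{main} holds for $\alpha$, $\beta$ and all $\chi_{[\nu]}$, with $\eps=\lambda\min(a,b)$ and with $U_{6h}$ in place of $U_{3h}$.
\item Statement (i) can fail for $\nu\in\{\nu_2,\nu_3\}$, whatever the constants.
\end{enumerate}
\end{prop}

\section{Intermediate statements}\label{sec:statements}
The statements in this section hold for every finite energy sequence.
We mostly suppress the index $\eta$, and $o(1)$ denotes a sequence tending to zero in $L^2_{loc}(\Omega)$.

\subsection{Decomposition of the strain}
Write
\[
\sum_{i=1}^3\chi_{i,\eta}e_i=\diag(X_1,X_2,X_3),\qquad R:=e(u_\eta)-\diag(X_1,X_2,X_3).
\]
The function $X_j$ takes values in $\{-2,0,1\}$.
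Let $\overline X_j$ be its weak limit and $Y_j:=X_j-\overline X_j$.
Since $R\to0$ in $L^2$, we have
\begin{equation}\label{strain}
e(w)=\diag(Y_1,Y_2,Y_3)+R,\qquad Y_1+Y_2+Y_3=0.
\end{equation}
We extend $X_j$, $\overline X_j$, $Y_j$ and $R$ by zero to $\R^3$.

To the edge $\nu$ with endpoints $d_k$ and $d_l$ we associate a wave operator and a second-order Riesz transform,
\[
\Box_\nu:=\partial_{d_k}\partial_{d_l},\qquad P_\nu:=-\tfrac12\Box_\nu\Delta^{-1}.
\]
Thus $P_\nu$ is the Fourier multiplier with symbol $p_\nu(\xi)=-(d_k\cdot\xi)(d_l\cdot\xi)/(2|\xi|^2)$.
It is bounded on $L^p(\R^3)$ for $1<p<\infty$, see \cite[Chapter III]{St70}.
From $\sum_kd_k=0$ and $\sum_k(d_k\cdot\xi)^2=4|\xi|^2$ we get $\sum_{\nu\in N}P_\nu=\mathrm{Id}$.
The six waves are
\[
f_\nu:=P_\nu Y_{i+1}\qquad\text{for }\nu\in N_i.
\]
They converge weakly to zero in $L^p(\R^3)$ for $1<p<\infty$.
Passing to a subsequence, which changes none of the previous limits, we \emph{define} $A_{[\nu]}$ by
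\begin{equation}\label{def:A}
2f_\nu^2\warr A_{[\nu]}\qquad\text{in }L^2(\R^3).
\end{equation}

The next lemma contains all that we need from the energy.
Let $\varphi_r$ be a standard mollifier supported in $B_r(0)$, let $f_\nu^{(\delta)}:=\varphi_{\delta\eta^{1/3}}*f_\nu$, and let $\nabla_{\nu^\perp}$ denote the gradient along the plane $\nu^\perp$.

\begin{lemma}\label{lem:waves}
For $\nu\in N_i$ we have $P_\nu Y_i=o(1)$ and $P_\nu Y_{i-1}=-f_\nu+o(1)$.
Hence
\begin{equation}\label{decomposition}
Y_j=\sum_{\nu\in N_{j-1}}f_\nu-\sum_{\nu\in N_{j+1}}f_\nu+o(1).
\end{equation}
Moreover, if $\delta>0$ and $K\subset V\subset\Omega$ with $K$ compact and $V$ open, then
\begin{align}
\limsup_{\eta\to0}\int_K|f_\nu-f_\nu^{(\delta)}|^2\intd x&\lesssim\delta\,E_{inter}(V),\label{high}\\
\limsup_{\eta\to0}\int_K|\nabla_{\nu^\perp}f_\nu^{(\delta)}|^2\intd x&\lesssim\delta^{-2}E_{elast}(V).\label{low}
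\end{align}
\end{lemma}

H-measures are only needed to match \eqref{def:A} with the definition in \cite{S2}.

\begin{lemma}\label{lem:H}
The functions defined by \eqref{def:A} satisfy \eqref{sigma}.
\end{lemma}

\subsection{Disjointness of the twins}
All functions in this subsection are bounded in $L^p(\R^3)$ for each $2\leq p<\infty$, uniformly in $\eta$ and in a second parameter $h>0$.

\begin{Def}
A sequence $g$ is \emph{slow} along a subspace $L\subset\R^3$ if
\[
\lim_{h\to0}\limsup_{\eta\to0}\sup_{z\in L,\,|z|\leq h}\|g(\cdot+z)-g\|_{L^2(K)}=0
\]
for all compact $K\subset\Omega$.
We write $F\approx G$ if, for all such $K$,
\[
\lim_{h\to0}\limsup_{\eta\to0}\|F-G\|_{L^2(K)}=0.
\]
\end{Def}

By H\"older's inequality, every exponent $1\leq p<\infty$ in place of $2$ gives the same notions.
Hence both are compatible with sums and products.
If $F$ does not depend on $h$, then $F\approx0$ means $F=o(1)$.
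The relation $\approx$ is also preserved by the line averages
\[
M_d\,g(x):=\frac1h\int_0^hg(x+td)\intd t.
\]
Clearly $M_d\,g\approx g$ if $g$ is slow along $d$.
Averaging across the layers of a wave, on the other hand, yields its weak limit.

\begin{lemma}\label{lem:average}
The sequence $f_\nu$ is slow along $\nu^\perp$.
If $g\warr\overline g$ is any sequence that is slow along $\nu^\perp$ and $d\cdot\nu\neq0$, then $M_d\,g\approx\overline g$.
\end{lemma}

The next statement takes the place of the rigidity theorem.
It rests on the fact that an unordered pair of numbers from $\{-2,0,1\}$ is determined by its sum.

\begin{prop}\label{prop:products}
For distinct $\nu,\tilde\nu\in N$ we have $f_\nu f_{\tilde\nu}=o(1)$, and $A_{[\nu]}A_{[\tilde\nu]}=0$ almost everywhere in $\Omega$.
\end{prop}

\begin{cor}\label{cor:twins}
At almost every point of $\Omega$ one of the following holds:
\begin{enumerate}[(i)]
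\item We have $\theta_i=1$ for some $i\in\{0,1,2,3\}$, and all $A_{[\nu]}$ vanish.
\item Exactly one $A_{[\nu]}$ is positive.
If $\nu\in N_i$, then $\theta_{i+1}+\theta_{i-1}=1$ and $A_{[\nu]}=18\,\theta_{i+1}\theta_{i-1}$.
\end{enumerate}
\end{cor}

\subsection{Regularity along the twins}
Estimates \eqref{high} and \eqref{low} give pointwise control of the amplitude $\sqrt{A_{[\nu]}}$ along $\nu^\perp$.
The singular parts of the energies drop out because the proof only integrates square roots of local averages of the energies.

\begin{prop}\label{prop:pointwise}
Let $\nu\in N$ and $z\in\nu^\perp$.
For almost every $x$ such that the segment $[x,x+z]$ lies in $\Omega$, we have
\[
\Big(\sqrt{A_{[\nu]}(x)}-\sqrt{A_{[\nu]}(x+z)}\Big)_+^2\lesssim|z|^{\frac23}\big(E^\Leb_{inter}(x)\big)^{\frac23}\Big(\int_0^1E^\Leb_{elast}(x+tz)\intd t\Big)^{\frac13}.
\]
\end{prop}

Taking $x$ in a twin and $x+z$ in austenite, one also recovers the blow-up rate of the energy density near a habit plane found in \cite[Lemma 4]{S2}.

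\section{Proofs}\label{sec:proofs}
\subsection{Decomposition of the strain}

\begin{proof}[Proof of Lemma \ref{lem:waves}]
Fix an open set $W$ with $K\subset W\subset\subset V$.

\textit{Step 1: Let $\Delta\zeta=\Div\Div H$ in $W$, where $\zeta\to0$ in distributions and $H\warr0$ in $L^2(W;\R^{3\times3})$. Then}
\[
\limsup_{\eta\to0}\|\zeta\|_{L^2(K)}\leq\limsup_{\eta\to0}\|H\|_{L^2(W)}.
\]
By Plancherel's theorem, $\tilde\zeta:=\Delta^{-1}\Div\Div(\chi_WH)$ satisfies $\|\tilde\zeta\|_{L^2}\leq\|H\|_{L^2(W)}$ and $\tilde\zeta\warr0$.
The functions $\zeta-\tilde\zeta$ are harmonic in $W$ and tend to zero in distributions, hence uniformly on $K$.

\textit{Step 2: The wave equations.}\\
By \eqref{strain}, the matrices $e(w)$ and $R$ have the same trace and the same off-diagonal entries.
Therefore, in $\Omega$,
\begin{align*}
\partial_2\partial_3w_1&=\partial_2R_{13}+\partial_3R_{12}-\partial_1R_{23},\\
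(\partial_2^2+\partial_3^2-\partial_1^2)w_1&=2\partial_2R_{12}+2\partial_3R_{13}-\partial_1\tr R.
\end{align*}
We have $\Box_{\nu_1^\pm}=\partial_1^2-(\partial_2\pm\partial_3)^2$.
By cyclic symmetry, $\Box_\nu w_i$ is thus a linear combination of first derivatives of $R$ whenever $\nu\in N_i$.
Since $Y_i=\partial_iw_i-R_{ii}$, it follows that
\begin{equation}\label{wave}
\Box_\nu Y_i=\Div\Div H_\nu\ \text{ in }\Omega\quad\text{with }|H_\nu|\lesssim|R|,\qquad\text{for }\nu\in N_i.
\end{equation}
As $\Delta P_\nu=-\frac12\Box_\nu$, Step 1 gives $P_\nu Y_i=o(1)$.
The claim for $P_\nu Y_{i-1}$ follows from $Y_1+Y_2+Y_3=0$, and \eqref{decomposition} follows from $\sum_\nu P_\nu=\mathrm{Id}$.

\textit{Step 3: Proof of \eqref{high}.}\\
Let $\nu\in N_i$, $j:=i+1$ and $r:=\delta\eta^{1/3}$.
We have
\[
\Delta(f_\nu-f_\nu^{(\delta)})=-\tfrac12\Box_\nu(Y_j-\varphi_r*Y_j).
\]
Here $Y_j-\varphi_r*Y_j$ converges weakly to zero and equals $X_j-\varphi_r*X_j+o(1)$.
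For small $\eta$, the usual mollification estimate in $BV$ gives
\[
\int_W|X_j-\varphi_r*X_j|^2\intd x\leq3\int_W|X_j-\varphi_r*X_j|\intd x\leq3r|DX_j|(W_r)\lesssim\delta E_{inter,\eta}(W_r).
\]
The sets $W_r$ eventually lie in a fixed compact subset of $V$, so Step 1 yields \eqref{high}.

\textit{Step 4: Proof of \eqref{low}.}\\
By (T1), it suffices to estimate $\partial_df_\nu^{(\delta)}$ for a vertex $d$ that is not an endpoint of $\nu$.
By (T2), the face containing $d$ and $\nu$ has an edge $\nu'\in N_j$.
Let $d'$ be the vertex of this face opposite to $\nu'$.
Then $\partial_d\Box_\nu=\partial_{d'}\Box_{\nu'}$, so for small $\eta$ equation \eqref{wave} gives
\[
\Delta\,\partial_df_\nu^{(\delta)}=-\tfrac12\Div\Div(\partial_{d'}\varphi_r*H_{\nu'})\quad\text{in }W.
\]
By Young's inequality,
\[
\int_W|\partial_{d'}\varphi_r*H_{\nu'}|^2\intd x\lesssim r^{-2}\int_{W_r}|R|^2\intd x=\delta^{-2}E_{elast,\eta}(W_r).
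\]
Both $\partial_df_\nu^{(\delta)}$ and $\partial_{d'}\varphi_r*H_{\nu'}$ tend to zero in distributions, and the latter is bounded in $L^2(W)$.
Hence Step 1 yields \eqref{low}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:H}]
We use two basic facts \cite[Theorem 1.6 and Lemma 1.7]{T90}.
If $Q$ is a constant matrix and $\Div(Q\nabla w_i)\to0$ in $H^{-1}_{loc}$, then $(\xi\cdot Q\xi)\sigma_i=0$.
The commutator of $P_\nu$ with multiplication by $\psi\in C_c(\Omega)$ is compact on $L^2(\R^3)$.

By the first fact and Step 2 above, $\sigma_i$ is concentrated on the directions with $\xi_i^2=(\xi_{i+1}+\xi_{i-1})^2=(\xi_{i+1}-\xi_{i-1})^2$.
These are the directions $\pm\nu$ with $\nu\in N\setminus N_i$, and they satisfy $\xi_i^2=\frac12$.
For such $\nu$, Lemma \ref{lem:waves} gives $P_\nu(\chi_\Omega\partial_iw_i)=\pm f_\nu+o(1)$.
Furthermore, $p_\nu(\pm\nu)=1$, while $p_\nu$ vanishes at the other normals by (T1).
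The second fact and \eqref{H-measure} now imply
\[
\int\psi^2A_{[\nu]}\intd x=\lim_{\eta\to0}2\int|P_\nu(\psi\partial_iw_i)|^2\intd x=2\int\psi^2p_\nu^2\,\xi_i^2\intd\sigma_i=\int_{\Omega\times\{\pm\nu\}}\psi^2\intd\sigma_i.
\]
Since $w_i$ is real, $\sigma_i$ is even in $\xi$, and \eqref{sigma} follows.
\end{proof}

\subsection{Disjointness of the twins}

\begin{proof}[Proof of Lemma \ref{lem:average}]
Let $K'\subset\Omega$ be a compact neighborhood of $K$.
For small $h$ and $z\in\nu^\perp$ with $|z|\leq h$ we have
\[
\|f_\nu(\cdot+z)-f_\nu\|_{L^2(K)}\leq2\|f_\nu-f_\nu^{(\delta)}\|_{L^2(K')}+h\|\nabla_{\nu^\perp}f_\nu^{(\delta)}\|_{L^2(K')}.
\]
Take $\delta=h^{2/3}$.
By \eqref{high} and \eqref{low}, the upper limit of the right-hand side as $\eta\to0$ is $O(h^{1/3})$.

For the second claim, let $v_1,v_2$ be a basis of $\nu^\perp$.
Then $M_d\,g\approx M_dM_{v_1}M_{v_2}g$.
The right-hand side is an average of $g$ over a non-degenerate parallelepiped.
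As $\eta\to0$, it therefore converges pointwise and boundedly to $M_dM_{v_1}M_{v_2}\overline g$, which tends to $\overline g$ in $L^2$ as $h\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:products}]
Fix $j\in\{1,2,3\}$ and enumerate $N\setminus N_j$ as $n_1,\dots,n_4$ in any order.
With $X:=X_j$ and $q_k:=\pm f_{n_k}$, the decomposition \eqref{decomposition} reads
\[
X=\overline X+q_1+q_2+q_3+q_4+o(1).
\]

\textit{Step 1: We have $(q_1+q_2)(q_3+q_4)\approx0$.}\\
Let $v:=n_1\times n_2$ and $\tilde v:=n_3\times n_4$.
Then $q_1+q_2$ is slow along $v$, and $q_3+q_4$ is slow along $\tilde v$.
The fixed function $\overline X$ is slow along both.
By (T3), $v$ is orthogonal to neither $n_3$ nor $n_4$, and $\tilde v$ to neither $n_1$ nor $n_2$.
Lemma \ref{lem:average} thus gives
\begin{equation}\label{extract}
X-M_vX\approx q_3+q_4,\qquad X-M_{\tilde v}X\approx q_1+q_2.
\end{equation}

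We claim that for all $s,t>0$ we have, pointwise,
\begin{equation}\label{sidon}
|\partial_v^sX|\,|\partial_{\tilde v}^tX|\leq9\,|\partial_v^s\partial_{\tilde v}^tX|.
\end{equation}
The left-hand side is at most $9$ and $\partial_v^s\partial_{\tilde v}^tX$ is an integer, so we only have to consider the case
\[
X(x)+X(x+sv+t\tilde v)=X(x+sv)+X(x+t\tilde v).
\]
The six unordered pairs from $\{-2,0,1\}$, repetitions allowed, have the distinct sums $-4,-2,-1,0,1,2$.
Hence $X(x)$ equals $X(x+sv)$ or $X(x+t\tilde v)$, and the left-hand side of \eqref{sidon} vanishes.

Averaging \eqref{sidon} over $s,t\in(0,h)$, we obtain
\[
|X-M_vX|\,|X-M_{\tilde v}X|\leq\frac9{h^2}\int_0^h\!\!\int_0^h|\partial_v^s\partial_{\tilde v}^tX|\intd s\intd t.
\]
The right-hand side is $\approx0$ because, up to $o(1)$, $X$ is the sum of a sequence that is slow along $v$ and one that is slow along $\tilde v$.
With \eqref{extract}, this proves the step.

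\textit{Step 2: We have $f_\nu f_{\tilde\nu}\approx0$ for $\nu\neq\tilde\nu$.}\\
Step 1 holds for every enumeration, so
\[
2(q_1q_2+q_3q_4)=(q_1+q_3)(q_2+q_4)+(q_1+q_4)(q_2+q_3)-(q_1+q_2)(q_3+q_4)\approx0.
\]
Let $\Pi_i:=f_{\nu_i^+}f_{\nu_i^-}$.
Choosing $\{n_1,n_2\}=N_{j-1}$, we find $\Pi_{j-1}+\Pi_{j+1}\approx0$ for $j=1,2,3$.
These three relations force $\Pi_1\approx\Pi_2\approx\Pi_3\approx0$.
For an arbitrary enumeration it follows that
\[
(q_1q_2)^2\approx-q_1q_2q_3q_4=-\Pi_{j-1}\Pi_{j+1}\approx0.
\]
This suffices, since any two normals lie in a common set $N\setminus N_j$.

\textit{Step 3: Passage to the weak limits.}\\
Choose $d\in\tilde\nu^\perp$ with $d\cdot\nu\neq0$.
We apply Lemma \ref{lem:average} to $f_\nu^2$, then use that $f_{\tilde\nu}^2$ is slow along $d$, and finally use Step 2:
\[
\tfrac12A_{[\nu]}f_{\tilde\nu}^2\approx(M_df_\nu^2)\,f_{\tilde\nu}^2\approx M_d(f_\nu^2f_{\tilde\nu}^2)\approx0.
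\]
The left-hand side does not depend on $h$ and converges weakly to $\frac14A_{[\nu]}A_{[\tilde\nu]}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:twins}]
The weak limit of $Y_j^2$ is the variance $s_j$ of a random variable taking the values $-2$, $0$, $1$ with probabilities $\theta_j$, $\theta_0$, $\theta_{j+1}+\theta_{j-1}$.
Squaring \eqref{decomposition} and using Proposition \ref{prop:products}, we get
\[
2s_j=\sum_{\nu\in N\setminus N_j}A_{[\nu]}.
\]
Where all $A_{[\nu]}$ vanish, all three variances vanish, and so $\theta_0,\dots,\theta_3\in\{0,1\}$.
At almost every other point, exactly one $A_{[\nu]}$ is positive, say with $\nu\in N_i$.
Then $s_{i+1}>0$ rules out a pure phase, so $s_i=0$ forces $\theta_{i+1}+\theta_{i-1}=1$.
Consequently, $A_{[\nu]}=2s_{i+1}=18\,\theta_{i+1}\theta_{i-1}$.
\end{proof}

\subsection{Regularity along the twins}

\begin{proof}[Proof of Proposition \ref{prop:pointwise}]
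For a finite measure $\mu\geq0$ on $\Omega$, extended by zero, let
\[
\langle\mu\rangle_\rho(x):=\Big(\frac{\mu(B_\rho(x))}{\Leb^3(B_\rho(x))}\Big)^{\frac12}.
\]
By the differentiation theorem for measures, $\langle\mu\rangle_\rho$ converges almost everywhere, as $\rho\to0$, to the square root of the Lebesgue density of $\mu$.
These functions are supported in a common bounded set, and $\|\langle\mu\rangle_\rho\|_{L^2}^2=\mu(\Omega)$ by Fubini's theorem.
Thus they are equi-integrable and converge in $L^1(\R^3)$.

We drop the index $\nu$.
Let $[x,x+z]\subset\Omega$ and $B:=B_\rho(x)$, where $3\rho$ is less than the distance from the segment to $\partial\Omega$.
By the triangle inequality,
\[
\|f\|_{L^2(B)}\leq\|f^{(\delta)}\|_{L^2(B+z)}+\|f-f^{(\delta)}\|_{L^2(B)}+|z|\int_0^1\|\nabla_{\nu^\perp}f^{(\delta)}\|_{L^2(B+tz)}\intd t.
\]
The first term on the right is at most the $L^2$-norm of $f$ on $B_{\rho+\delta\eta^{1/3}}(x+z)$.
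We let $\eta\to0$, using \eqref{def:A}, \eqref{high} and \eqref{low}.
The upper limit may be taken inside the integral, since \eqref{low} on the compact set $\overline B+[0,1]z$ bounds the integrand uniformly.
Identifying $A$ with the measure $A\Leb^3$ on $\Omega$, we obtain
\[
\langle A\rangle_\rho(x)-\langle A\rangle_\rho(x+z)\lesssim\delta^{\frac12}\langle E_{inter}\rangle_{3\rho}(x)+\frac{|z|}\delta\int_0^1\langle E_{elast}\rangle_{3\rho}(x+tz)\intd t.
\]
As $\rho\to0$, each term converges in $L^1(\R^3)$ as a function of $x$.
Hence, for almost every admissible $x$,
\[
\sqrt{A(x)}-\sqrt{A(x+z)}\lesssim\delta^{\frac12}\sqrt{E^\Leb_{inter}(x)}+\frac{|z|}\delta\int_0^1\sqrt{E^\Leb_{elast}(x+tz)}\intd t
\]
holds for all rational $\delta>0$, and then for all $\delta>0$.
For $p,q\geq0$ we have $\inf_{\delta>0}(\delta^{1/2}p+\delta^{-1}q)\leq2p^{2/3}q^{1/3}$.
Squaring the positive part and applying Jensen's inequality gives the claim.
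\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Corollary \ref{cor:twins} and the hypotheses, we have $\sum_{\nu\in N}\chi_{[\nu]}=1$ and $A_{[\nu]}\geq\eps\chi_{[\nu]}$ almost everywhere in $\Omega$.
Let $z:=hd$ and
\[
\mathcal E:=\eps^{-1}\big(E^\Leb_{inter}(U_{3h})\big)^{\frac23}\big(E^\Leb_{elast}(U_{3h})\big)^{\frac13}h^{\frac23}.
\]

\textit{Step 1: Leaving a twin along its layers.}\\
Let $y\in\nu^\perp$ with $|y|\leq3h$, and let $W$ be an open set with $W+[0,1]y\subset U_{3h}$.
If $\chi_{[\nu]}(x)=1$ and $\chi_{[\nu]}(x+y)=0$, then the left-hand side in Proposition \ref{prop:pointwise}, applied to $y$, is at least $\eps$.
H\"older's inequality and Fubini's theorem therefore give
\begin{equation}\label{leave}
\int_W\chi_{[\nu]}(x)\big(1-\chi_{[\nu]}(x+y)\big)\intd x\lesssim\mathcal E.
\end{equation}

\textit{Step 2: Passing from one twin to another.}\\
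Let $\nu\neq\tilde\nu$.
Since $|\nu\cdot\tilde\nu|\leq\frac12$, the orthogonal projection $n$ of $\nu$ onto $\tilde\nu^\perp$ satisfies $|n|^2\geq\frac34$.
Setting $\tilde y:=(z\cdot\nu)n/|n|^2$ and $y:=z-\tilde y$, we get
\begin{equation}\label{split}
z=y+\tilde y,\qquad y\in\nu^\perp,\quad\tilde y\in\tilde\nu^\perp,\qquad|y|<3h,\quad|\tilde y|<2h.
\end{equation}
For almost every $x\in U$, the point $x+y=(x+z)-\tilde y$ does not lie in both twins.
Hence
\[
\chi_{[\nu]}(x)\chi_{[\tilde\nu]}(x+z)\leq\chi_{[\nu]}(x)\big(1-\chi_{[\nu]}(x+y)\big)+\chi_{[\tilde\nu]}(x+z)\big(1-\chi_{[\tilde\nu]}(x+z-\tilde y)\big).
\]
The triangle with vertices $x$, $x+y$ and $x+z$ lies in $U_{3h}$.
We can thus apply \eqref{leave} to $(\nu,y,U)$ and to $(\tilde\nu,-\tilde y,U+z)$, which yields
\[
\int_U\chi_{[\nu]}(x)\chi_{[\tilde\nu]}(x+z)\intd x\lesssim\mathcal E.
\]

\textit{Step 3: Conclusion.}\\
As the twins partition $\Omega$, we have
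\begin{equation}\label{partition}
|\partial_d^h\chi_{[\nu]}(x)|=\sum_{\tilde\nu\neq\nu}\Big(\chi_{[\nu]}(x)\chi_{[\tilde\nu]}(x+z)+\chi_{[\tilde\nu]}(x)\chi_{[\nu]}(x+z)\Big),
\end{equation}
and \eqref{main} follows.
Finally, take $U=\{x\in\Omega:\dist(x,\partial\Omega)>4h\}$.
Since $\Omega$ is a bounded Lipschitz domain, $\Leb^3(\Omega\setminus U)=O(h)$, and so $\chi_{[\nu]}\in B^{2/3}_{1,\infty}(\Omega)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:checkerboard}]
Corollary \ref{cor:twins} gives $A_{[\nu]}=18ab\,\chi_{[\nu]}\geq\min(a,b)\chi_{[\nu]}$ and
\begin{equation}\label{regions}
\sum_{\nu\in N_1}\chi_{[\nu]}=\alpha\beta,\qquad\sum_{\nu\in N_2}\chi_{[\nu]}=\alpha(1-\beta),\qquad\sum_{\nu\in N_3}\chi_{[\nu]}=(1-\alpha)\beta.
\end{equation}

(i) Steps 1 and 2 above remain valid, but \eqref{partition} acquires two more terms involving the pure phase $(1-\alpha)(1-\beta)$.
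Let $\nu\in(N_1\cup N_2)\setminus\{\nu_2\}$.
The function $1-\alpha$ dominates $(1-\alpha)(1-\beta)$, vanishes where $\chi_{[\nu]}=1$, and is invariant along $\nu_2^\perp$.
So Step 2 bounds both new terms if $1-\alpha$ takes the role of a twin with normal $\nu_2$.
For $\nu\in N_3\setminus\{\nu_3\}$ we use $1-\beta$ instead.
The claim for $\alpha\beta$ follows from \eqref{regions}.

(ii) Split $z=hd$ as in \eqref{split}, with $\nu=\nu_2$ and $\tilde\nu=\nu_3$.
Then
\[
\beta\,|\partial_d^h\alpha|=|(\alpha\beta)(\cdot+\tilde y)-\alpha\beta|.
\]
By Fubini's theorem, the integral of the left-hand side over $U$ is at least $\lambda\int_U|\partial_d^h\alpha|\intd x$.
The integral of the right-hand side is controlled by (i).
The function $\beta$ is treated in the same way, and \eqref{regions} then gives the estimate for $\chi_{[\nu_2]}$ and $\chi_{[\nu_3]}$.

(iii) Let $\Omega=B_1(0)$.
Let $\alpha$ and $\beta$ be the characteristic functions of $\{x\cdot\nu_2>\frac9{10}\}$ and $\{x\cdot\nu_3>\frac9{10}\}$.
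These two caps of $\Omega$ are disjoint, because $|\nu_2+\nu_3|\leq\sqrt3$.
Fill the first with a laminate of $e_3$ and $e_1$ with normal $\nu_2$, period $\eta^{1/3}$ and volume fractions $a$ and $b$.
Fill the second with a laminate of $e_2$ and $e_1$ with normal $\nu_3$, the same period and volume fractions $b$ and $a$.
Use $e_1$ elsewhere.
Since $e_{i-1}-e_{i+1}=3(\nu_i^+\otimes\nu_i^-+\nu_i^-\otimes\nu_i^+)$, this field is a strain.
The elastic energy thus vanishes, while the interfacial energy is bounded.
Hence the right-hand side of \eqref{main} is zero, although $\chi_{[\nu_2]}=\alpha$ and $\chi_{[\nu_3]}=\beta$ are not constant.
\end{proof}

\end{document}
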